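\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\title{The Ferromagnetic Ground State of Dipoles and the Stability of Coulomb
and Riesz Crystals on the Centered Cubic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study classical point dipoles on the body-centered (bcc) and face-centered (fcc)
cubic lattices. In 1946 Luttinger and Tisza compared the arrays of period two and
predicted that the dipolar force alone makes the ground state ferromagnetic. We prove
this prediction. The uniform arrays are the only minimizers among periodic arrays,
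and in large samples of any shape the minimizers are locally uniform. The same analysis
shows that the bcc and fcc Wigner crystals are stable at every wave vector, and that
each has strictly lower energy than all its non-congruent periodic
$(1+\delta)$-bi-Lipschitz images of equal density, with $\delta$ independent of the
period. These two conclusions hold for the Riesz interaction $|x|^{-s}$ with any
$s\ge0$ on fcc and with $0\le s\le6$ on bcc. The local form of the three-dimensional
Riesz crystallization conjecture follows for every exponent.

The analysis starts from the mean value argument that gives the invertibility of the
electromagnetic Foldy--Lax system. We let the averaging clouds overlap and show that
the correction due to the overlap is coercive. The only numerical step is the
evaluation of a few exponentials.
\end{abstract}

\section{Introduction and main results}

Let $L$ be one of the lattices
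\[
L_b=\{x\in\Z^3:\ x_1\equiv x_2\equiv x_3 \bmod 2\},\qquad
L_f=\{x\in\Z^3:\ x_1+x_2+x_3\equiv0 \bmod 2\},
\]
that is, bcc or fcc. The volume per site is $V=4$ for $L_b$ and $V=2$ for $L_f$. The
reciprocal lattices are $L_b^*=\pi L_f$ and $L_f^*=\pi L_b$. Let $\mathcal N$ be the set
of shortest nonzero vectors of $L$. For $p:L\to\R^3$ we put
\[
|\nabla p|^2(x):=\sum_{z\in\mathcal N}|p_{x+z}-p_x|^2 ,
\]
and $\|\cdot\|$ is the norm of $\ell^2(L)$. A function on $L$ is called periodic if it
is invariant under $n\Z^3$ for some even $n$. This covers every period lattice of finite
index. The mean over a period is written $\langle\cdot\rangle$.

Let $\Phi(x)=1/(4\pi|x|)$. A finitely supported array of dipoles $p$ has the energy
\begin{equation}\label{H}
H(p):=-\frac12\sum_{x\ne y}p_x\cdot\nabla^2\Phi(x-y)\,p_y .
\end{equation}
For a periodic array the sum is conditionally convergent. As usual, the energy per site
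is taken to be the Ewald sum
\begin{equation}\label{h}
h(p):=-\frac12\lim_{\eta\to0}\Big\langle\sum_{z\in L\setminus\{0\}}
p_x\cdot\nabla^2\big[\Phi\operatorname{erfc}(\sqrt\eta\,|\cdot|)\big](z)\,p_{x+z}\Big\rangle .
\end{equation}
It assigns no demagnetizing energy to the mean of $p$, as in a long needle. The problem
left by Luttinger and Tisza \cite{LT} is to minimize \eqref{H} and \eqref{h} over unit
vectors without any assumption on the period.

The matrix in \eqref{H} also governs the vibrations of a lattice of point charges. We
treat it together with the other Riesz interactions, using the formula
\[
\Gamma(s/2)\,|x|^{-s}=\int_0^\infty g_v(x)\,v^{s/2-1}dv,\qquad g_v(x):=e^{-v|x|^2}.
\]
The value $s=0$ stands for the logarithmic interaction. For a radial potential $\psi$
that is smooth away from $0$ and decreases rapidly with its derivatives, the dynamical
matrix is
\begin{equation}\label{Dpsi}
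D[\psi](\xi):=\sum_{x\in L\setminus\{0\}}(1-\cos\xi\cdot x)\,\nabla^2\psi(x).
\end{equation}
A \emph{periodic deformation} is an injective map $y(x)=Fx+u(x)$ from $L$ to $\R^3$,
where $|\det F|=1$ and $u$ is periodic. Its energy per particle is
\[
E[\psi](y):=\frac12\Big\langle\sum_{z\in L\setminus\{0\}}\psi\big(y(x+z)-y(x)\big)\Big\rangle .
\]
For $s\ge0$ and $\xi\notin L^*$ we set
\begin{equation}\label{Ds}
D_s(\xi):=\int_0^\infty D[g_v](\xi)\,v^{s/2-1}dv,\qquad
\mathcal E_s(y):=\int_0^\infty\big(E[g_v](y)-E[g_v](\mathrm{id})\big)\,v^{s/2-1}dv .
\end{equation}
By Poisson summation, both integrands are exponentially small as $v\to0$. Up to a
positive factor, $D_s$ is the dynamical matrix of the Riesz crystal and
$\mathcal E_s(y)$ is the energy per particle of $y(L)$ minus that of $L$. For $s\le3$
these are the usual quantities in a neutralizing background, see \cite{Lewin}. The case
$s=1$ is the Wigner crystal.

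For a finite set $\Lambda\subset L$, let $|\partial\Lambda|$ be the number of nearest
neighbor bonds with exactly one end in $\Lambda$. Our result is the following.

\begin{theorem}\label{main}
Let $L=L_b$ and $0\le s\le6$, or let $L=L_f$ and $s\ge0$. There are positive constants
$\kappa,C$ depending only on $L$, and $\kappa_s,\delta_s$ depending only on $L$ and $s$,
with the following properties.
\begin{enumerate}
\item Every finitely supported $p:L\to\R^3$ satisfies
\begin{equation}\label{main1}
-\frac1{6V}\|p\|^2+\kappa\|\nabla p\|^2\le H(p)\le\frac1{3V}\|p\|^2 ,
\end{equation}
and the constants $1/(6V)$ and $1/(3V)$ are optimal. Every periodic array of unit
vectors satisfies
\begin{equation}\label{main2}
h(p)\ge-\frac1{6V}+\kappa\langle|\nabla p|^2\rangle ,
\end{equation}
and $h(p)=-1/(6V)$ if and only if $p$ is constant. If $\Lambda$ is finite and $p$
minimizes $H$ under the constraints $|p_x|=1$ in $\Lambda$ and $p_x=0$ outside, then
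\begin{equation}\label{main3}
\kappa\|\nabla p\|^2\le H(p)+\frac{|\Lambda|}{6V}
\le C\big(|\Lambda|\,|\partial\Lambda|\big)^{1/2}.
\end{equation}
\item For every $\xi\notin L^*$,
\begin{equation}\label{main4}
D_s(\xi)\ge\kappa_s\dist(\xi,L^*)^2\,I .
\end{equation}
\item If a periodic deformation $y=Fx+u$, of any period, satisfies
\begin{equation}\label{bilip}
\big|\,|y(x)-y(x')|-|x-x'|\,\big|\le\delta_s|x-x'|\qquad\text{for all }x,x'\in L,
\end{equation}
then
\begin{equation}\label{main5}
\mathcal E_s(y)\ge\kappa_s\big(|F^TF-I|^2+\langle|\nabla u|^2\rangle\big).
\end{equation}
In particular $\mathcal E_s(y)>0$ unless $y$ is an isometry.
\end{enumerate}
\end{theorem}

In Gaussian units, $-1/(6V)$ is the Lorentz energy $-\frac{2\pi}3\varrho\mu^2$ of
aligned dipoles of strength $\mu$ and density $\varrho$. The theorem bears on three
subjects.
\begin{enumerate}
\item The first is dipolar ferromagnetism. Inequality \eqref{main2} is the
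Luttinger--Tisza prediction. Inequality \eqref{main3} gives it for finite samples, where
no summation convention is involved. Whenever $|\partial\Lambda|/|\Lambda|\to0$, the
ground state energy per site tends to the Lorentz value and the mean square angle
between neighboring dipoles tends to zero.

\item The second is crystallization. The Riesz energy in $\R^3$ is conjectured to be
minimized by bcc for $0\le s\le3/2$ and by fcc for $s\ge3/2$, see \cite{SS,Lewin}. The
case $s=1$ goes back to Wigner \cite{Wigner}. Items 2 and 3 show that the conjectured
minimizer is a strict local minimizer for every $s\ge0$. Condition \eqref{bilip} allows
large displacements and large local rotations.

\item The third is the invertibility of the static Foldy--Lax system
\[
\mathcal P_x^{-1}p_x-\sum_{y\in\Lambda\setminus\{x\}}\nabla^2\Phi(x-y)p_y
=E^{\rm inc}(x),\qquad x\in\Lambda\subset L,
\]
with real symmetric tensors $\mathcal P_x$. By \eqref{main1}, its matrix is positive
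definite if $0<\mathcal P_x\le3V$ for all $x$, and negative definite if
$-3V/2<\mathcal P_x<0$ for all $x$. These thresholds are optimal. They are the values at
which the Clausius--Mossotti permittivity becomes infinite or zero.
\end{enumerate}

Our starting point is the argument by which Bouzekri and Sini \cite[Section~4]{BS}
invert the electromagnetic Foldy--Lax system. The mean value theorem lets them spread
each dipole over a ball. The dipolar form then becomes the nonnegative energy of a scalar
charge, minus the self-energies. In statistical mechanics this device goes back to
Onsager \cite{Onsager}. With disjoint balls of volume fraction $f$ it gives
$H(p)\ge-\|p\|^2/(6Vf)$, which misses \eqref{main1} because balls do not fill space. We
use overlapping Gaussian clouds instead, as in Ewald's summation \cite{Ewald}. As the
clouds widen, the constant becomes exact, while the overlap adds a short-range elastic
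energy with springs of both signs.

The main step, Proposition~\ref{coercive}, is that this elastic energy is coercive
uniformly in the width of the clouds. For the wide Gaussians we reduce the matrix
inequality to a scalar one by an inequality of Regev and Stephens-Davidowitz \cite{RS}.
For the narrow ones we prove discrete Korn inequalities on the first two shells. They
are equalities on the soft shear mode, and they remove the wave vector from the problem.
In item 3, the control of the cubic remainder by geometric rigidity follows an idea from
nonlinear elasticity \cite{John,Spector}.

The results concern zero temperature, and item 3 is local: we do not prove the global
crystallization conjecture. Some upper bound on $s$ is needed for bcc, which is unstable
under shear for steep repulsions \cite{Misra}. We do not claim that $6$ is the best one.

The closest earlier works are the following. For the simple cubic lattice, the dipolar
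ground states were identified by Fr\"ohlich and Spencer \cite{FS}, see also Giuliani
\cite{Giuliani}. They are antiferromagnetic. That proof uses reflection positivity in
mirror planes lying between the sites, and bcc and fcc have no such planes. For these two
lattices, the positivity of $D_1$ has long been observed numerically \cite{CK,Carr}; see
\cite{Batle} for a recent study of dipolar order on Bravais lattices. We know of no
earlier proof. Local minimality of fcc and bcc \emph{among Bravais lattices}, which is
the case $u=0$ of item 3, is studied in \cite{Ennola,SS,Betermin}. The criterion of
Coulangeon and Sch\"urmann \cite{CS} for periodic perturbations requires shells that are
spherical $4$-designs, which excludes both lattices. Lebl\'e \cite{Leble} treats small
bounded displacements of the hexagonal lattice in the plane, and global minimality is
known in dimensions $8$ and $24$ \cite{CKMRV,PS}.

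Section~\ref{S2} reduces the dipolar energy to a short-range one. Section~\ref{S3}
estimates the dynamical matrix of a single Gaussian, and Section~\ref{S4} integrates these
estimates over the width. Section~\ref{S5} deduces Theorem~\ref{main}.

\section{Reduction to a short-range interaction}\label{S2}

\subsection{Preliminaries}

We write $\hat f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$ and
$\hat p(\xi)=\sum_xp_xe^{-i\xi\cdot x}$. Poisson's formula reads
\[
\sum_{x\in L}f(x)e^{-i\xi\cdot x}=\frac1V\sum_{G\in L^*}\hat f(\xi+G).
\]
A quadratic form in $p$ has the \emph{symbol} $A(\xi)$ if it equals the mean of
$\hat p^*A\hat p$ over $\R^3/L^*$. Thus $D[\psi]$ is the symbol of
\[
B[\psi](p):=\frac12\sum_{x\in L}\sum_{z\ne0}
(p_{x+z}-p_x)\cdot\nabla^2\psi(z)(p_{x+z}-p_x).
\]
For periodic $p$ the same symbols apply, with the mean over $x$ and finite Fourier
series. The cubic group consists of the permutations and sign changes of the
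coordinates. It preserves $L$ and $L^*$, and a symmetric matrix that commutes with it is
scalar.

Given $\xi\in\R^3$, put $c_i=\cos\xi_i$, $\sigma_i=\sin\xi_i$ and
\[
\beta:=1-c_1c_2c_3,\qquad
Y:=|\sigma|^2-2\beta=1+2c_1c_2c_3-|c|^2,\qquad
Z:=\frac12\sum_{i<j}(c_i-c_j)^2 .
\]
According to the lattice, $\omega(\xi)$ denotes
\begin{equation}\label{omega}
\omega_b:=\max\{2\beta,|\sigma|^2\}=2\beta+Y_+
\qquad\text{or}\qquad
\omega_f:=3-c_1c_2-c_2c_3-c_3c_1=|\sigma|^2+Z .
\end{equation}
In both cases $\omega(\xi)/|\xi|^2\to1$ as $\xi\to0$. The symbol of $\|\nabla p\|^2$ is
$\lambda(\xi):=2\sum_{z\in\mathcal N}(1-\cos\xi\cdot z)$, which equals $16\beta$ or
$8\omega_f$. Since $\mathcal N$ generates $L$,
\begin{equation}\label{lambda}
C^{-1}\dist(\xi,L^*)^2\le\lambda(\xi)\le8\,\omega(\xi).
\end{equation}

\begin{lemma}\label{shell}
For every shell $O=\{x\in L:|x|=r\}$ we have
$\sum_{x\in O}(1-\cos\xi\cdot x)\le\frac16r^2|O|\,\omega(\xi)$.
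\end{lemma}

\begin{proof}
It suffices to average over the cubic orbit of one point $x$. Averaging over the signs
turns $\cos\xi\cdot x$ into $\prod_i\cos x_i\xi_i$. Let $y\in\{0,1\}^3$ be congruent to
$x$ modulo $2$. As $|\sin m\theta|\le|m||\sin\theta|$ for integers $m$,
\[
|\cos x_i\xi_i-\cos y_i\xi_i|
=2\Big|\sin\frac{(x_i+y_i)\xi_i}2\,\sin\frac{(x_i-y_i)\xi_i}2\Big|
\le\frac12(x_i^2-y_i^2)\sigma_i^2 .
\]
Hence
\[
1-\prod_i\cos x_i\xi_i\le\Big(1-\prod_i\cos y_i\xi_i\Big)
+\frac12\sum_i(x_i^2-y_i^2)\sigma_i^2 .
\]
Now average over the permutations of $x$. The last term becomes
$\frac16(|x|^2-|y|^2)|\sigma|^2$, and $|\sigma|^2\le\omega$. The bracket becomes $0$ if
$y=0$, $\beta$ if $|y|^2=3$ (on $L_b$), and $\omega_f/3$ if $|y|^2=2$ (on $L_f$). In each
case it is at most $\frac16|y|^2\omega$.
\end{proof}

\subsection{The mean value identity}

Let $\rho$ be a real radial Schwartz function of integral $1$. Put $g=\rho*\rho$ and
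$\psi=\Phi-\Phi*g$. By the mean value theorem, the mean of $\Phi(x-\cdot)$ over a sphere
$|y|=r$ is $\Phi(x)$ if $r<|x|$, and it is $1/(4\pi r)$ if $r>|x|$. Therefore
\[
\psi(x)=\int_{|y|>|x|}\big(\Phi(x)-\Phi(y)\big)g(y)\,dy .
\]
So $\psi$ decreases rapidly with its derivatives, and it vanishes at distances where two
clouds no longer overlap.

\begin{proposition}\label{meanvalue}
For finitely supported $p$, let $U=\sum_xp_x\cdot\nabla\rho(\cdot-x)$. Then
\begin{equation}\label{identity}
2H(p)=\iint\Phi(x-y)U(x)U(y)\,dx\,dy+B[\psi](p)-\frac13\Big(\sum_{z\in L}g(z)\Big)\|p\|^2 .
\end{equation}
The double integral is nonnegative. Its symbol is
$V^{-1}\sum_G\hat g(\xi+G)P(\xi+G)$, where $P(\xi)=\xi\xi^T/|\xi|^2$.
\end{proposition}

\begin{proof}
The double integral equals $-\sum_{x,y}p_x\cdot\nabla^2(\Phi*g)(x-y)p_y$. By radial
symmetry, $-\nabla^2(\Phi*g)(0)=\frac13g(0)I$. Away from the origin $\Delta\psi=g$, so
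cubic symmetry gives $\sum_{z\ne0}\nabla^2\psi(z)=\frac13\sum_{z\ne0}g(z)\,I$. Expanding
the square in $B[\psi]$, we find
\begin{equation}\label{short}
-\sum_{x\ne y}p_x\cdot\nabla^2\psi(x-y)p_y
=B[\psi](p)-\frac13\Big(\sum_{z\ne0}g(z)\Big)\|p\|^2 .
\end{equation}
Since $\Phi=\Phi*g+\psi$, this proves \eqref{identity}. By Plancherel's theorem, the
double integral is $(2\pi)^{-3}\int\hat g\,\hat p^*P\hat p\,d\xi$, and
$\hat g=\hat\rho^2\ge0$. Periodizing the integrand gives the symbol.
\end{proof}

We shall use $g=(\eta/\pi)^{3/2}g_\eta$, for which $\hat g(\xi)=e^{-|\xi|^2/(4\eta)}$. With
the notation
\[
\psi_{s,\eta}:=\int_\eta^\infty g_v\,v^{s/2-1}dv ,
\]
this choice gives
\begin{equation}\label{gauss}
\psi=\Phi\operatorname{erfc}(\sqrt\eta\,|\cdot|)=\frac{\psi_{1,\eta}}{4\pi^{3/2}},\qquad
\sum_{z\in L}g(z)=\frac1V\sum_Ge^{-|G|^2/(4\eta)}\longrightarrow\frac1V\quad(\eta\to0).
\end{equation}
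It remains to bound $D[\psi_{s,\eta}]$ from below, uniformly for small $\eta$.

\section{Lower bounds for the Gaussian interactions}\label{S3}

Fix $\xi\in\R^3$ and a unit vector $a\in\R^3$, and put
\begin{equation}\label{Mv}
\M_v:=\frac1{2v}\,a\cdot D[g_v](\xi)\,a
=\sum_{x\in L}(1-\cos\xi\cdot x)\,e^{-v|x|^2}\big(2v(a\cdot x)^2-1\big).
\end{equation}
With $t=1/(4v)$, we introduce
\[
\ell(v):=\frac{2t^2(4\pi t)^{3/2}}{3V}\sum_{G\in L^*}|G|^2e^{-t|G|^2},\qquad
R_n(v):=\frac16\sum_{x\in L,\ |x|^2\ge n}|x|^2e^{-v|x|^2}.
\]

\begin{proposition}\label{gaussian}
The following estimates hold:
\begin{align}
\M_v&\ge-\ell(v)\,\omega &&\text{on both lattices, for }v>0,\label{wide}\\
\M_v&\ge f_1(v)|\sigma|^2+f_2(v)Z &&\text{on $L_f$, for }v\ge5/4,\label{fcc}\\
\M_v&\ge f_3(v)\,\omega+f_4(v)|Y| &&\text{on $L_b$, for }v\ge3/4,\label{bcc}
\end{align}
where
\begin{align*}
f_1&=(2v-4)e^{-2v}+(16v-4)e^{-4v}-R_6, &
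f_2&=\big(\tfrac83v-4\big)e^{-2v}-R_6,\\
f_3&=(16v-4)e^{-4v}-4e^{-3v}-R_{11}, &
f_4&=4\sqrt3\,ve^{-3v}-\big((8\sqrt3+\tfrac{32}3)v-4\big)e^{-4v}.
\end{align*}
\end{proposition}

\subsection{Justification of (\ref{wide})}

Set
\[
\Theta(\xi)=\sum_Ge^{-t|\xi+G|^2},\qquad
N_t(\xi)=\sum_G(\xi+G)(\xi+G)^Te^{-t|\xi+G|^2}.
\]
Then $\nabla^2\Theta=4t^2N_t-2t\Theta I$, and Poisson's formula gives
\begin{equation}\label{poisson}
\Theta(\xi)=\frac V{(4\pi t)^{3/2}}\sum_{x\in L}e^{-v|x|^2}\cos\xi\cdot x,\qquad
D[g_v](\xi)=\frac{(4\pi t)^{3/2}}V\big(N_t(\xi)-N_t(0)\big).
\end{equation}
The next lemma and its proof are due to Regev and Stephens-Davidowitz \cite{RS}.

\begin{lemma}\label{RSD}
We have $N_t(\xi)/\Theta(\xi)\ge N_t(0)/\Theta(0)$.
\end{lemma}

\begin{proof}
For a class $K\in L^*/2L^*$ put $\theta_K(\xi)=\sum_{G\in K}e^{-t|\xi+G|^2/2}$. The map
$(G,G')\mapsto(G+G',G-G')$ is a bijection onto the pairs lying in a common class. By the
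parallelogram law,
\[
\Theta(\xi)\Theta(\zeta)=\sum_K\theta_K(\xi+\zeta)\,\theta_K(\xi-\zeta).
\]
In particular $\sum_K\theta_K(\xi)^2=\Theta(\xi)\Theta(0)$. The Cauchy--Schwarz
inequality then yields
\[
\Theta(\xi)^2\Theta(\zeta)^2\le\Theta(0)^2\,\Theta(\xi+\zeta)\Theta(\xi-\zeta).
\]
Taking logarithms and expanding at $\zeta=0$ gives
$\nabla^2\log\Theta(\xi)\ge\nabla^2\log\Theta(0)$. Finally,
$\nabla^2\Theta/\Theta\ge\nabla^2\log\Theta$ everywhere, with equality at $0$.
\end{proof}

By \eqref{poisson} and Lemma~\ref{shell},
\[
1-\frac{\Theta(\xi)}{\Theta(0)}\le\frac\omega6\,\frac{-\Delta\Theta(0)}{\Theta(0)}
=\frac\omega6\Big(6t-\frac{4t^2\operatorname{tr}N_t(0)}{\Theta(0)}\Big)\le t\,\omega .
\]
Lemma~\ref{RSD} now gives $N_t(\xi)-N_t(0)\ge-t\omega N_t(0)$. By cubic symmetry,
$N_t(0)=\frac13\sum_G|G|^2e^{-t|G|^2}I$. Inserting this in \eqref{poisson} proves
\eqref{wide}.

\subsection{Justification of (\ref{fcc})}

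Put $w_i=a_i\sigma_i$ and $S=w_1+w_2+w_3$. The six vectors with $|x|^2=4$ belong to both
lattices, and they give
\begin{equation}\label{four}
\sum_{|x|^2=4}(1-\cos\xi\cdot x)=4|\sigma|^2,\qquad
\sum_{|x|^2=4}(1-\cos\xi\cdot x)(a\cdot x)^2=16|w|^2 .
\end{equation}
The twelve vectors with $|x|^2=2$ give
\begin{equation}\label{two}
\sum_{|x|^2=2}(1-\cos\xi\cdot x)=4\omega_f,\qquad
\sum_{|x|^2=2}(1-\cos\xi\cdot x)(a\cdot x)^2=4T_f,
\end{equation}
where $T_f:=\sum_{i<j}\big[(1-c_ic_j)(a_i^2+a_j^2)+2w_iw_j\big]$.

\begin{lemma}\label{kornf}
For $0\le\theta\le1/2$ we have
$T_f+\theta|w|^2\ge\big(\frac14+\frac\theta2\big)|\sigma|^2+\frac13Z$.
In particular $T_f\ge\omega_f/4$.
\end{lemma}

\begin{proof}
From $1-c_ic_j=\frac12(\sigma_i^2+\sigma_j^2)+\frac12(c_i-c_j)^2$ we get
\[
T_f+\theta|w|^2=\frac12|\sigma|^2-\Big(\frac12-\theta\Big)|w|^2+S^2
+\frac12\sum_ia_i^2\sum_{j\ne i}(c_i-c_j)^2 .
\]
Since $(c_j-c_k)^2\le2(c_i-c_j)^2+2(c_i-c_k)^2$, the last term is at least $Z/3$.
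Moreover
\[
|\sigma|^2+S^2-2|w|^2=\sum_{i<j}(a_i\sigma_j+a_j\sigma_i)^2\ge0 .
\]
We replace $|w|^2$ by $\frac12(|\sigma|^2+S^2)$ on the right and drop the remaining
positive multiple of $S^2$.
\end{proof}

The first two shells of $L_f$ contribute to \eqref{Mv} the amount
\[
8ve^{-2v}\big(T_f+4e^{-2v}|w|^2\big)-4e^{-2v}\big(|\sigma|^2+Z\big)-4e^{-4v}|\sigma|^2 .
\]
We apply Lemma~\ref{kornf} with $\theta=4e^{-2v}$, which is less than $1/2$ for
$v\ge5/4$. On the other shells $|x|^2\ge6$. There we discard $2v(a\cdot x)^2$, and
Lemma~\ref{shell} bounds the rest from below by $-R_6\,\omega_f$. This proves
\eqref{fcc}.

\subsection{Justification of (\ref{bcc})}

The eight vectors with $|x|^2=3$ give
\[
\sum_{|x|^2=3}(1-\cos\xi\cdot x)=8\beta,\qquad
\sum_{|x|^2=3}(1-\cos\xi\cdot x)(a\cdot x)^2=8T_b,
\]
where $T_b:=\beta+2(c_3w_1w_2+c_2w_1w_3+c_1w_2w_3)$.

\begin{lemma}\label{kornb}
We have $T_b+|w|^2\ge\beta+\frac13Y$ and $T_b\ge\frac{\sqrt3}4|Y|$.
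\end{lemma}

\begin{proof}
Write $T_b+|w|^2-\beta=w\cdot Aw$ with
\[
A=\begin{pmatrix}1&c_3&c_2\\c_3&1&c_1\\c_2&c_1&1\end{pmatrix},\qquad\det A=Y .
\]
If $\sigma_3\ne0$, the upper left $2\times2$ block is positive definite with determinant
$\sigma_3^2$. Minimizing over $w_1,w_2$ gives $w\cdot Aw\ge Yw_3^2/\sigma_3^2=Ya_3^2$. By
continuity this holds for all $\xi$. In the same way $w\cdot Aw\ge Ya_i^2$ for $i=1,2$.
The mean of the three bounds is the first inequality.

Next, let $x^1,\dots,x^4$ be the vectors $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$,
$(-1,-1,1)$, numbered so that $\tau_m=|\sin(\xi\cdot x^m/2)|$ is nondecreasing in $m$.
The factorization
\[
Y=\sigma_1^2\sigma_2^2-(c_3-c_1c_2)^2
=\big(\cos(\xi_1-\xi_2)-c_3\big)\big(c_3-\cos(\xi_1+\xi_2)\big)
\]
shows that $|Y|=4\tau_1\tau_2\tau_3\tau_4\le4\tau_1\tau_2$. The numbers $(a\cdot x^m)^2$
add up to $4$, and each is at most $3$. Hence
\[
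T_b=\frac12\sum_m\tau_m^2(a\cdot x^m)^2\ge\frac12(3\tau_1^2+\tau_2^2)
\ge\sqrt3\,\tau_1\tau_2\ge\frac{\sqrt3}4|Y| .\qedhere
\]
\end{proof}

Put $\alpha_1=16ve^{-3v}$, $\alpha_2=32ve^{-4v}$, $\gamma_1=8e^{-3v}$ and
$\gamma_2=4e^{-4v}$. Then $\alpha_1\ge\alpha_2$, because $e^{3/4}>2$. By \eqref{four} and
Lemma~\ref{kornb}, the first two shells of $L_b$ contribute
\begin{align*}
&(\alpha_1-\alpha_2)T_b+\alpha_2(T_b+|w|^2)-\gamma_1\beta-\gamma_2(2\beta+Y)\\
&\qquad\ge(\alpha_2-\gamma_1-2\gamma_2)\beta+\frac{\sqrt3}4(\alpha_1-\alpha_2)|Y|
+\Big(\frac{\alpha_2}3-\gamma_2\Big)Y\\
&\qquad=\big((16v-4)e^{-4v}-4e^{-3v}\big)\omega_b+f_4|Y|
+\Big(\frac{\alpha_2}6+\frac{\gamma_1}2-\gamma_2\Big)Y_+ .
\end{align*}
In the last line we used $2\beta=\omega_b-Y_+$ and $Y=2Y_+-|Y|$. The coefficient of $Y_+$
is positive, since $\gamma_1\ge2\gamma_2$.

The third shell, $|x|^2=8$, is twice the first shell of $L_f$. Formula \eqref{two} and
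Lemma~\ref{kornf}, both at the point $2\xi$, give
\[
\sum_{|x|^2=8}(1-\cos\xi\cdot x)(a\cdot x)^2\ge\sum_{|x|^2=8}(1-\cos\xi\cdot x).
\]
As $2v\ge1$, this shell contributes a nonnegative amount. The remaining shells have
$|x|^2\ge11$ and contribute at least $-R_{11}\,\omega_b$, by Lemma~\ref{shell}. This
proves \eqref{bcc} and completes the proof of Proposition~\ref{gaussian}.

\section{Coercivity of the short-range matrix}\label{S4}

Let $v_0=3/4$ for $L_b$ and $v_0=5/4$ for $L_f$.

\begin{proposition}\label{coercive}
For $L$ and $s$ as in Theorem~\ref{main}, there is $m_s>0$ such that
\[
D[\psi_{s,\eta}](\xi)\ge m_s\,\omega(\xi)\,I
\qquad\text{for all }\xi\in\R^3\text{ and }0<\eta\le v_0 .
\]
\end{proposition}

On $(0,v_0)$ we redefine $f_1,f_2,f_3$ to be $-\ell$, for the lattice concerned, and $f_4$
to be $0$. By \eqref{wide} and \eqref{omega}, the estimates \eqref{fcc} and \eqref{bcc}
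then hold for all $v>0$. The proof of the proposition rests on five numbers.

\begin{lemma}\label{numbers}
The integrals $\int_0^\infty f_j\,dv$, $j=1,\dots,4$, and $\int_0^\infty v^3f_3\,dv$ are
positive.
\end{lemma}

\begin{proof}
Put $t_0=1/(4v_0)$. Let $n_1=11$ for $L_b$ and $n_1=6$ for $L_f$. Then
\[
\int_{v_0}^\infty R_{n_1}dv=\frac{\Sigma}6,\qquad
\Sigma:=\sum_{x\in L,\ |x|^2\ge n_1}e^{-v_0|x|^2}.
\]
Let $\mu=\max_{G\ne0}|G|^{-2}$. We change variables from $v$ to $t$ and apply the
Cauchy--Schwarz inequality to $t^{3/2}=t^{1/2}\cdot t$. This gives
\[
\int_0^{v_0}\ell\,dv=\frac{(4\pi)^{3/2}}{6V}\sum_{G\ne0}\int_{t_0}^\infty
t^{3/2}|G|^2e^{-t|G|^2}dt\le\frac{(4\pi)^{3/2}}{6V}\,b\,\Sigma^*,
\]
where
\[
b:=(t_0+\mu)^{1/2}\big((t_0+\mu)^2+\mu^2\big)^{1/2},\qquad
\Sigma^*:=\sum_{G\ne0}e^{-t_0|G|^2}.
\]
The shells of $L_b$ with $0<|x|^2<24$ and those of $L_f$ with $0<|x|^2<14$ are
\[
\begin{array}{c|cccccccc}
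L_b:\ |x|^2&3&4&8&11&12&16&19&20\\\hline
\text{points}&8&6&12&24&8&6&24&24
\end{array}
\qquad
\begin{array}{c|cccccc}
L_f:\ |x|^2&2&4&6&8&10&12\\\hline
\text{points}&12&6&24&12&24&8
\end{array}
\]
At most $2(2\sqrt n+1)^2\le18n$ points of $\Z^3$ satisfy $|x|^2=n$. So the terms with
$|x|^2\ge n_0$ in a sum $\sum q^{|x|^2}$ add up to at most $18n_0q^{n_0}(1-q)^{-2}$. For
the shells not listed, this is below $2.5\cdot10^{-5}$ in $\Sigma$ and below $10^{-15}$ in
$\Sigma^*$. We obtain the following values, where the last five columns are upper
bounds.
\[
\begin{array}{c|cc|ccccc}
&t_0&\mu&\Sigma&\Sigma^*&b&\int_{v_0}^\infty R_{n_1}&\int_0^{v_0}\ell\\[2pt]\hline
L_b&1/3&1/(2\pi^2)&0.00735&0.01668&0.2401&0.00123&0.00744\\
L_f&1/5&1/(3\pi^2)&0.01393&0.02369&0.1143&0.00233&0.01006
\end{array}
\]
The other terms are integrated exactly:
\begin{align*}
\int_{5/4}^\infty(f_1+R_6)\,dv&=5e^{-5}-\tfrac14e^{-5/2}>0.01316,\\
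\int_{5/4}^\infty(f_2+R_6)\,dv&=\tfrac13e^{-5/2}>0.02736,\\
\int_{3/4}^\infty(f_3+R_{11})\,dv&=3e^{-3}-\tfrac43e^{-9/4}>0.00882,\\
\int_{3/4}^\infty f_4\,dv&=\tfrac{13\sqrt3}9e^{-9/4}-\big(2\sqrt3+\tfrac53\big)e^{-3}>0.008,\\
\int_{3/4}^\infty v^3(f_3+R_{11})\,dv&=\tfrac{315}{64}e^{-3}-\tfrac{983}{432}e^{-9/4}>0.00521 .
\end{align*}
For $f_1$ and $f_2$ we must subtract at most $0.00233+0.01006=0.01239$. For $f_3$ we must
subtract at most $0.00123+0.00744=0.00867$. For $v^3f_3$, note that with $v_0=3/4$ and
$n\ge11$,
\[
\int_{v_0}^\infty v^3ne^{-nv}dv
=e^{-nv_0}\Big(v_0^3+\frac{3v_0^2}n+\frac{6v_0}{n^2}+\frac6{n^3}\Big)<e^{-nv_0}.
\]
So we must subtract at most $0.00123+(3/4)^3\cdot0.00744<0.00438$. All five results are
positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{coercive}]
We first show that $I_j:=\int_0^\infty f_j\,v^{s/2}dv>0$ for the indices $j$ that belong
to $L$.

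The functions $e^{2v}f_1$, $e^{2v}f_2$ and $v^{-1}e^{4v}f_4$ increase on $[v_0,\infty)$.
Indeed, $e^{2v}R_6$ decreases, and
\begin{align*}
\frac d{dv}\big(2v+(16v-4)e^{-2v}\big)&=2-(32v-24)e^{-2v}\ge2-16e^{-5/2}>0&&(v\ge5/4),\\
\frac d{dv}\big(v^{-1}e^{4v}f_4\big)&=4\sqrt3\,e^v-4v^{-2}>0&&(v\ge3/4).
\end{align*}
By Lemma~\ref{numbers}, each $f_j$ is positive somewhere. Thus, for $j=1,2,4$, there is
$v_j\ge v_0$ such that $f_j\le0$ to the left of $v_j$ and $f_j\ge0$ to the right. It
follows that $I_j\ge v_j^{s/2}\int f_j>0$ for every $s\ge0$.

The function $f_3$ is negative on $(0,v_0)$. On $[v_0,\infty)$, the function
\[
e^{4v}f_3=16v-4-4e^v-e^{4v}R_{11}
\]
is concave and tends to $-\infty$. Hence $\{f_3>0\}$ is an interval with endpoints
$0<v_-<v_+<\infty$. Let $0\le s\le6$, and let $r\mapsto A_0+A_1r$ be the chord of the
concave function $r\mapsto r^{s/6}$ through the points $r=v_\pm^3$. The numbers $A_0,A_1$
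are nonnegative and not both zero, and $(v^{s/2}-A_0-A_1v^3)f_3\ge0$ everywhere. By
Lemma~\ref{numbers},
\[
I_3\ge A_0\int f_3\,dv+A_1\int v^3f_3\,dv>0 .
\]

Finally, $a\cdot D[\psi_{s,\eta}]a=2\int_\eta^\infty\M_v\,v^{s/2}dv$. Since $f_j\le0$ on
$(0,\eta)$, we have $\int_\eta^\infty f_jv^{s/2}dv\ge I_j$. By \eqref{fcc} and
\eqref{bcc}, we may take $m_s=2\min(I_1,I_2)$ for $L_f$ and $m_s=2I_3$ for $L_b$.
\end{proof}

\section{End of the proof of Theorem \ref{main}}\label{S5}

Letting $\eta\to0$ in Proposition~\ref{coercive} gives $D_s\ge m_s\omega I$. Together with
\eqref{lambda}, this is \eqref{main4}.

\subsection{Justification of (\ref{main1}), (\ref{main2}) and (\ref{main3})}

Take $g$ and $\psi$ as in \eqref{gauss}. By Proposition~\ref{coercive} and
\eqref{lambda}, there is $\kappa>0$, independent of $\eta\le v_0$, such that
$D[\psi]\ge2\kappa\lambda I$. We drop the double integral in \eqref{identity} and let
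$\eta\to0$. This gives the lower bound in \eqref{main1}.

For periodic $p$, identity \eqref{short} holds with means in place of sums over $x$.
Only finitely many wave vectors occur, and $D[\psi]$ converges at each of them as
$\eta\to0$. Also $\sum_{z\ne0}g(z)\to1/V$. So the limit \eqref{h} exists and satisfies
\eqref{main2}. For constant $p$ the term $B[\psi]$ vanishes, so $h(p)=-1/(6V)$.

Now put $Q(p):=2VH(p)+\frac13\|p\|^2$. By Proposition~\ref{meanvalue}, its symbol is
\begin{equation}\label{symbol}
\mathcal D(\xi)=VD[\psi](\xi)+\sum_G\hat g(\xi+G)P(\xi+G)-\frac13\sum_{G\ne0}\hat g(G)\,I .
\end{equation}
The last two terms together equal $\int_{1/(4\eta)}^\infty(N_t(\xi)-N_t(0))\,dt$. Hence
\eqref{poisson} gives $\mathcal D=VD_1/(4\pi^{3/2})\ge0$. By Poisson's formula,
\[
\operatorname{tr}\mathcal D(\xi)=V\sum_x(1-\cos\xi\cdot x)g(x)+\sum_G\hat g(\xi+G)
-\sum_{G\ne0}\hat g(G)=1 .
\]
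Thus $0\le\mathcal D\le I$, which gives the upper bound in \eqref{main1}.

If we remove $\hat g(\xi)P(\xi)$ from \eqref{symbol}, what remains is smooth and even near
$0$. It vanishes at $0$ by cubic symmetry. Since $\mathcal D$ is bounded, it follows that
\begin{equation}\label{small}
|\mathcal D(\xi)-P(\xi)|\le C|\xi|^2\qquad(\xi\notin L^*).
\end{equation}
So the eigenvalues of $\mathcal D$ come arbitrarily close to $0$ and to $1$ on sets of
positive measure. Both constants in \eqref{main1} are therefore optimal.

The first inequality in \eqref{main3} is contained in \eqref{main1}. For the second one
we test with a slow helix. Let $0<q\le1$, $a=(1,-i,0)$ and
$\tilde p_x=\mathbf 1_\Lambda(x)e^{iqx_3}a$. Then $\operatorname{Re}\tilde p$ is an
admissible array. We claim that
\[
a^*\mathcal D\big((0,0,q)+\zeta\big)a\le C\big(q^2+q^{-2}\dist(\zeta,L^*)^2\big).
\]
By periodicity we may assume that $|\zeta|=\dist(\zeta,L^*)$. The claim then follows from
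\eqref{small} if $|\zeta|\le q/2$, and from $\mathcal D\le I$ otherwise. Using $Q\ge0$ and
\eqref{lambda}, we obtain
\[
Q(\operatorname{Re}\tilde p)\le Q(\operatorname{Re}\tilde p)+Q(\operatorname{Im}\tilde p)
\le C\big(q^2|\Lambda|+q^{-2}|\partial\Lambda|\big).
\]
The choice $q^4=|\partial\Lambda|/(12|\Lambda|)\le1$ proves \eqref{main3}.

\subsection{Justification of (\ref{main5})}

We write $\delta$ for $\delta_s$. The constants below depend only on $L$ and $s$. The
first lemma again discards a nonnegative long-range energy.

\begin{lemma}\label{reduction}
There is a radial potential $\Psi$, smooth away from $0$ and rapidly decreasing with its
derivatives, such that $D[\Psi]\ge\frac12m_s\omega I$ and
\[
\mathcal E_s(y)\ge E[\Psi](y)-E[\Psi](\mathrm{id})
\qquad\text{for every periodic deformation }y .
\]
\end{lemma}

\begin{proof}
Let $u$ have period $n$, and let $k$ run over the reciprocal lattice of $nF\Z^3$. As
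$|\det F|=1$, Poisson's formula gives, for every radial Schwartz function $f$,
\begin{equation}\label{structure}
E[f](y)-E[f](\mathrm{id})=\frac1{2V}\Big(\sum_{k\ne0}\hat f(k)\,
|\langle e^{ik\cdot y}\rangle|^2-\sum_{G\ne0}\hat f(G)\Big).
\end{equation}
Hence the range $0<v<\eta$ contributes to $\mathcal E_s(y)$ the right-hand side of
\eqref{structure}, with $\hat f$ replaced by the nonnegative function
\[
J_\eta(k)=\int_0^\eta(\pi/v)^{3/2}e^{-|k|^2/(4v)}v^{s/2-1}dv .
\]
Choose a smooth radial $\chi$ with $0\le\chi\le1$, $\chi=0$ for $|k|\le1$ and $\chi=1$ for
$|k|\ge2$. Define $\phi_\eta$ by $\hat\phi_\eta=\chi J_\eta$. Every nonzero $G$ has
$|G|>2$. So replacing $J_\eta$ by $\chi J_\eta$ cannot increase the first sum in
\eqref{structure}, and it leaves the second unchanged. The energy inequality therefore
holds for $\Psi=\psi_{s,\eta}+\phi_\eta$.

For $|k|\ge1$ and $v\le1$ we have $e^{-|k|^2/(4v)}\le e^{-1/(8v)}e^{-|k|^2/8}$. It follows
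that $\phi_\eta\to0$ in the Schwartz space as $\eta\to0$. By Lemma~\ref{shell},
\[
|D[\phi_\eta]|\le\frac\omega6\sum_x|x|^2|\nabla^2\phi_\eta(x)|\le\frac12m_s\omega
\]
for small $\eta$. We fix such an $\eta$ and apply Proposition~\ref{coercive}.
\end{proof}

Applying \eqref{bilip} to $x'-x\in n\Z^3$ shows that the singular values of $F$ lie in
$[1-\delta,1+\delta]$. Both sides of \eqref{main5} are unchanged when $y$ is composed with
an orthogonal map. We may thus assume that $F$ is symmetric, $\det F=1$ and
$|F-I|\le\delta$. Put $W(F)=\frac12\sum_{z\ne0}\Psi(Fz)$.

\begin{lemma}\label{affine}
If $\delta$ is small, then $W(F)-W(I)\ge C^{-1}|F-I|^2$.
\end{lemma}

\begin{proof}
Write $F=e^X$ with $X$ symmetric and traceless. The function $X\mapsto W(e^X)$ is
invariant under conjugation by the cubic group. Hence
\[
W(e^X)=W(I)+k_1\sum_iX_{ii}^2+k_2\sum_{i\ne j}X_{ij}^2+O(|X|^3).
\]
Let $a,\nu$ be orthonormal. The shear $I+\tau a\nu^T$ has determinant $1$. It is a
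rotation times $e^X$, with $X=\frac\tau2(a\nu^T+\nu a^T)+O(\tau^2)$, and the rotation does
not affect $W$. On the other hand,
\[
\frac{d^2}{d\tau^2}W(I+\tau a\nu^T)\Big|_{\tau=0}
=\frac12\sum_{z\ne0}(\nu\cdot z)^2\,a\cdot\nabla^2\Psi(z)a
=\lim_{\tau\to0}\frac{a\cdot D[\Psi](\tau\nu)a}{\tau^2}\ge\frac{m_s}2 .
\]
The left-hand side equals $k_2$ for $a=(1,0,0)$, $\nu=(0,1,0)$. It equals $k_1$ for
$a=(1,1,0)/\sqrt2$, $\nu=(1,-1,0)/\sqrt2$. So $k_1,k_2>0$.
\end{proof}

Put $d_zu(x)=u(x+z)-u(x)$. Joining $0$ to $z$ by a path of nearest neighbors gives
\begin{equation}\label{path}
\langle|d_zu|^r\rangle\le C|z|^r\langle|\nabla u|^r\rangle,\qquad r=2,3 .
\end{equation}
We also need the rigidity theorem of Friesecke, James and M\"uller \cite{FJM}, in the
$L^3$ version of \cite[Section~2.4]{CoS}. It states that for every cube $K\subset\R^3$ and
every $f\in W^{1,3}(K;\R^3)$ there is $R\in SO(3)$ with
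\[
\int_K|\nabla f-R|^3\le C\int_K\dist(\nabla f,SO(3))^3 .
\]
By scaling, $C$ does not depend on the cube.

\begin{lemma}\label{cubic}
If $\delta$ is small, then
$\langle|\nabla u|^3\rangle\le C\delta\big(|F-I|^2+\langle|\nabla u|^2\rangle\big)$.
\end{lemma}

\begin{proof}
Fix an $L$-periodic triangulation of $\R^3$ with vertex set $L$. Let
$\tilde y=Fx+\tilde u$ be the piecewise affine interpolation of $y$. Both $\mathcal N$ and
the edges of the triangulation generate $L$. So, for $r=2,3$, the mean of
$|\nabla\tilde u|^r$ over $K=[0,n]^3$ is comparable to $\langle|\nabla u|^r\rangle$.

By \eqref{bilip}, $\dist(\nabla\tilde y,O(3))\le C\delta$ on each tetrahedron. The sign of
$\det\nabla\tilde y$ is the same on two tetrahedra with a common face. Otherwise their two
free vertices would be sent to the same side of that face, and their distance would drop
by a fixed amount, contradicting \eqref{bilip}. Thus $\nabla\tilde y$ stays near one
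component of $O(3)$, and the rigidity theorem applies, after a reflection if necessary.
Since $F$ is the mean of $\nabla\tilde y$ over $K$, we get
\[
\int_K|\nabla\tilde u|^3\le C\int_K\dist(\nabla\tilde y,O(3))^3
\le C\delta\int_K|\nabla\tilde y-I|^2
\le C\delta\int_K\big(|F-I|^2+|\nabla\tilde u|^2\big).\qedhere
\]
\end{proof}

We can now conclude. By \eqref{bilip}, both $|Fz|$ and $|Fz+d_zu|$ are at least $|z|/2$.
Consequently
\[
\Big|\Psi(Fz+d_zu)-\Psi(Fz)-\nabla\Psi(Fz)\cdot d_zu
-\tfrac12\,d_zu\cdot\nabla^2\Psi(Fz)\,d_zu\Big|\le C|z|^{-7}|d_zu|^3 .
\]
For $|d_zu|\le|z|/4$ this is Taylor's formula. Otherwise each of the four terms obeys the
bound separately, by the rapid decay of $\Psi$. Moreover $\langle d_zu\rangle=0$ and
$|\nabla^2\Psi(Fz)-\nabla^2\Psi(z)|\le C\delta|z|^{-6}$. Summing over $z$ with the help of
\eqref{path}, we find
\[
E[\Psi](y)-W(F)\ge\frac14\sum_{z\ne0}\big\langle d_zu\cdot\nabla^2\Psi(z)\,d_zu\big\rangle
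-C\delta\langle|\nabla u|^2\rangle-C\langle|\nabla u|^3\rangle .
\]
The first term on the right has the symbol $\frac12D[\Psi]$. By Lemma~\ref{reduction} and
\eqref{lambda}, it is at least $\frac1{32}m_s\langle|\nabla u|^2\rangle$. Since
$W(I)=E[\Psi](\mathrm{id})$, Lemmas~\ref{reduction}, \ref{affine} and \ref{cubic} give
\[
\mathcal E_s(y)\ge(C^{-1}-C\delta)\big(|F-I|^2+\langle|\nabla u|^2\rangle\big).
\]
For $\delta$ small enough, this implies \eqref{main5}. Theorem~\ref{main} is proved.
\hfill$\square$

\end{document}
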